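\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}

\title{\bf Anomalous diffusion limit for a kinetic Fokker-Planck equation with a cold wall in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

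\begin{document}
\maketitle

\begin{abstract}
We study a particle in a bounded $C^1$ domain of $\R^d$, $d\ge2$, whose velocity is a diffusion with a heavy-tailed invariant law. At the wall it is either reflected specularly or re-emitted with a light-tailed velocity. We prove that the rescaled position converges to a Feller process which does not depend on the re-emission law. Its jumps are $\alpha$-stable but follow curved paths, and for a purely diffusive wall its boundary exponent $\gamma$ exceeds the classical value $\alpha/2$. If $\gamma<\alpha$, which is always the case when $d\le6$, the wall is reflecting. If $\gamma>\alpha$, which happens in high dimension, the wall traps all the mass. The proof rests on a comparison principle for a nonlocal Neumann problem. It also gives the fractional diffusion limit of the scattering equation without any convexity assumption.
\end{abstract}

\section{Introduction}

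When the equilibrium of a linear kinetic equation has a heavy tail, the position of the particle spreads like a stable process. For linear Boltzmann equations this goes back to Mellet, Mischler and Mouhot \cite{MMM} and to Jara, Komorowski and Olla \cite{JKO}. For the kinetic Fokker-Planck equation it is due to Lebeau and Puel \cite{LP} and Fournier and Tardif \cite{FT1} in dimension one, and to Fournier and Tardif \cite{FT} in any dimension; see also Bouin and Mouhot \cite{BM}.

\medskip
In a domain, the limit depends on the wall. Cesbron, Mellet and Puel \cite{CMP1,CMP2} treated the scattering equation in a half-space and in an interval, with a wall that re-emits the heavy-tailed equilibrium. Cesbron \cite{Ces} added specular reflection. We are interested in a \emph{cold} wall, that is, one which re-emits light-tailed velocities such as Maxwellian ones. B\'ethencourt \cite{B} proved that on the half-line the Fokker-Planck particle then converges to a stable process reflected on its infimum. He asked what happens in higher dimensions, and when diffusive and specular reflections are mixed. B\'ethencourt and Fournier \cite{BF} later reached dimension $d\ge2$ for the scattering equation in smooth strongly convex domains. They expect that convexity can be removed and that similar results hold for the Fokker-Planck equation.

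\medskip
We answer these questions in bounded $C^1$ domains. For the Fokker-Planck equation the limit turns out to differ from the process of \cite{BF}, and it need not be reflected at all.

\medskip
Let us describe the model. Fix $d\ge2$ and $\beta\in(d,d+4)$, and set $\alpha=(\beta-d+2)/3\in(2/3,2)$. Let $D\subset\R^d$ be a bounded open set of class $C^1$, with inward unit normal $n_z$ at $z\in\partial D$. For $\e>0$, while $X_t\in D$,
\begin{equation}\label{sde}
\dr X_t=\e V_t\,\dr t,\qquad \dr V_t=F(V_t)\,\dr t+\dr B_t,\qquad F(v)=-\frac\beta2\frac{v}{1+|v|^2}.
\end{equation}
Fix an accommodation coefficient $a\in(0,1]$. When the particle hits $z\in\partial D$ with velocity $v$, its velocity becomes $v-2(v\cdot n_z)n_z$ with probability $1-a$. With probability $a$ it is \emph{re-emitted}: its new velocity is drawn from a law $\mu_z$ on $\{v\cdot n_z>0\}$, measurable in $z$. The state space is $E=(D\times\R^d)\cup\{(z,v):z\in\partial D,\ v\cdot n_z>0\}$. We put $(X^\e_t,V^\e_t)=(X_{t/\e^\alpha},V_{t/\e^\alpha})$.

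\medskip
The jumps of the limit come from large excursions of the velocity. The \emph{homogeneous} velocity process is the diffusion with force $\hat F(v)=-\beta v/(2|v|^2)$, stopped at the origin. Its norm is a Bessel process of dimension $2-3\alpha<0$. Let $\m$ be its excursion measure. It is carried by continuous paths $w$ with $w(0)=0$, $w\ne0$ on $(0,\zeta)$ and $w=0$ on $[\zeta,\infty)$. It satisfies
\[
\m(\|w\|_\infty>r)=\frac{3\alpha}{2I}\,r^{-3\alpha},\qquad I=\int_0^\infty u^{d-1}(1+u^2)^{-\beta/2}\dr u .
\]
On this event, $w$ is uniformly distributed when it first reaches the sphere of radius $r$, and it then evolves as the homogeneous process. As in \cite{FT}, $|w|$ is a space and time change of a Brownian excursion, and $w/|w|$ is a stationary spherical Brownian motion run with the clock $\int|w|^{-2}$. We call $w$ a \emph{flight}, with displacement $\xi=\int w$ and length $\ell=\int|w|$. The measure $\m$ is invariant under $O(d)$ and, under the scaling $w\mapsto r^{1/3}w(r^{-2/3}\cdot)$, is mapped to $r^\alpha\m$. In particular $\m(\ell>r)=Cr^{-\alpha}$; finiteness follows from Lemmas \ref{free} and \ref{flights}.

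We attach to each flight an independent mark $N$, equal to $k\ge0$ with probability $a(1-a)^k$. Given an open set $\Omega$ and $x\in\Omega$, move from $x$ with velocity $w$. At each of the first $N$ contacts with $\partial\Omega$, apply the specular reflection to the whole remaining path, and stop at the next contact. Call $\Lambda_\Omega(x,w)\in\bar\Omega$ the final position, and set
\begin{equation}\label{L}
L_\Omega u(x)=\int\Big[\tfrac12u(\Lambda_\Omega(x,w))+\tfrac12u(\Lambda_\Omega(x,-w))-u(x)\Big]\m(\dr w).
\end{equation}
In $\R^d$ this is a negative multiple of $(-\Delta)^{\alpha/2}$. In $\HH=\{x_1>0\}$, scaling gives $L_\HH x_1^p=\psi(p)x_1^{p-\alpha}$ with
\begin{equation}\label{psi}
\psi(p)=\int\big[(1-a)^{J}\,|1+\xi_1|^p-1\big]\m(\dr w).
\end{equation}
Here $J$ is the number of zeros of $t\mapsto1+\int_0^tw_1$, we set $0^0=1$, and small flights are symmetrized as in \eqref{L}. The function $\psi:(0,\infty)\to(-\infty,\infty]$ is convex and left-continuous. It is finite on $(0,\alpha)$, and $\psi(0+)<0$. The \emph{boundary exponent} is
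\[
\gamma=\gamma(d,\beta,a)=\sup\{p>0:\psi(p)<0\}.
\]
If $\gamma<\alpha$, then $\psi(\gamma)=0$ and $\psi>0$ on $(\gamma,\alpha)$.

\begin{assumption}\label{wall}
\begin{enumerate}
\item There is $c_0>0$ such that $\mu_z(v\cdot n_z\ge c_0)\ge c_0$ for all $z\in\partial D$.
\item There is $q>\gamma\wedge\alpha$ such that $\sup_z\int|v|^{3q}\mu_z(\dr v)<\infty$.
\end{enumerate}
\end{assumption}

No symmetry of $\mu_z$ and no continuity in $z$ are required. By Theorem \ref{expo} below, a bounded third moment always suffices for (ii). Our main result is the following. Viscosity solutions are the interior solutions of Definition \ref{def}.

\begin{theorem}\label{main}
Grant Assumption \ref{wall} and suppose that $\gamma\ne\alpha$. There is a Feller process $(\mathcal X_t)_{t\ge0}$ on $\bar D$, depending only on $D$, $\beta$ and $a$, with the following property. If the particle starts from $(x_\e,v_\e)\in E$ with $x_\e\to x\in\bar D$ and $\e|v_\e|^3\to0$, then
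\[
(X^\e_t)_{t\ge0}\overset{f.d.}{\longrightarrow}(\mathcal X_t)_{t\ge0}\quad\text{as }\e\to0,\qquad\text{where }\mathcal X_0=x.
\]
For $\lambda>0$ and $f\in C(\bar D)$, the function $u(x)=\E_x\int_0^\infty e^{-\lambda t}f(\mathcal X_t)\dr t$ is a viscosity solution of $\lambda u-L_Du=f$ in $D$.
\begin{enumerate}
\item If $\gamma<\alpha$, it is the only one that is H\"older continuous on $\bar D$ with some exponent greater than $\gamma$. The process spends zero time on $\partial D$.
\item If $\gamma>\alpha$, it is the only one in $C(\bar D)$ with $\lambda u=f$ on $\partial D$. The process reaches $\partial D$ in a time of finite mean, and stays forever at the point it hits.
\end{enumerate}
\end{theorem}

The next theorem says when each case occurs.

\begin{theorem}\label{expo}
\begin{enumerate}
\item If $\alpha\ge1$, then $\gamma<1$. If $\alpha<1$ and $d\le6$, then $\gamma\le\alpha/2+1/3$. Hence $\gamma<\alpha$ whenever $d\le6$ or $\beta\ge d+1$.
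\item If $a=1$, then $\gamma>\alpha/2$.
\item If $a=1$ and $2/3<\alpha<p<1$ are fixed, then $\gamma\ge p$ for all large $d$.
\item For fixed $(d,\beta)$, the exponent $\gamma$ is non-decreasing in $a$. It is smaller than $\alpha$ for small $a$, and equals $\alpha$ for at most one value of $a$.
\end{enumerate}
\end{theorem}

Thus for $d\le6$, Theorem \ref{main}-(i) covers every $\beta\in(d,d+4)$ and every $a\in(0,1]$.

\medskip
Here is an informal explanation. In dimension one the velocity keeps its sign during a flight, so a jump meets the wall exactly when it ends outside. This is why the exponent is $\alpha/2$ in \cite{B}. When $d\ge2$ the direction of the velocity diffuses. A flight may leave the domain and come back, and the wall stops such flights too. This raises the exponent. A re-emitted particle escapes to a macroscopic distance with probability about $\e^\gamma$. If $\gamma>\alpha$, the mean duration of a trial is of order $\e^\alpha$, so no trial succeeds in finite time.

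\medskip
The method also applies to the scattering equation. There, $\dr X_t=\e V_t\dr t$ and the velocity is redrawn at rate one from a rotation invariant law $\mathrm F$. We assume that $\mathrm F(|v|>R)\sim\kappa R^{-\alpha}$ for some $\kappa>0$ and $\alpha\in(0,2)$. Flights are now segments $w=\xi\one_{[0,1]}$, where $\xi$ is isotropic and $\m(|\xi|>r)=\kappa\Gamma(1+\alpha)r^{-\alpha}$.

\begin{theorem}\label{scat}
Consider the scattering model in a bounded $C^1$ domain, with $a=1$. Grant Assumption \ref{wall}-(i), and suppose that $\sup_z\int|v|^q\mu_z(\dr v)<\infty$ for some $q>\alpha/2$. Then the conclusions of Theorem \ref{main} hold, in case (i) with $\gamma=\alpha/2$, for initial states such that $x_\e\to x$ and $\e|v_\e|\to0$.
\end{theorem}

\subsection*{Comments and comparison with the literature}

The closest works are \cite{B} and \cite{BF}. The first compares the particle pathwise with $X_t-\inf_{s\le t}X_s$, a one-dimensional device. Its moment threshold $(\beta+1)/2$ is our $3\gamma$ with $\gamma=\alpha/2$. The second glues half-space excursions together, and uses strong convexity to prove that the boundary process is well defined. Theorem \ref{scat} removes the convexity and lowers the regularity to $C^1$. On the other hand, \cite{BF} allows the endpoint moment $\alpha/2$ and also treats heavy-tailed walls. For walls at equilibrium, Herda, Pegon and Tristani \cite{HPT} prove hypocoercive estimates that are uniform in $\e$. They point out that such tools are ill suited to a wall law that differs from the equilibrium.

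\medskip
Jumps stopped at the boundary of a half-space were studied with viscosity solutions by Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ}. Curved jumps appear in limit theorems for dynamical systems \cite{FFMT,CKM}. The condition $\gamma<\alpha$ is the Cram\'er condition under which Rivero \cite{Riv} and Fitzsimmons \cite{Fit} extend a positive self-similar Markov process continuously from $0$.

\medskip
We borrow several techniques. Half-relaxed limits come from \cite{BP,BS}, H\"older penalizations from Ishii and Lions \cite{IL}, and the pointwise use of nonlocal viscosity inequalities from Caffarelli and Silvestre \cite{CS}. We follow Ros-Oton and Serra \cite{RS} in deducing boundary regularity from a Liouville theorem. The weight in Lemma \ref{surv} is modelled on \cite{HM}. The symmetry of the signs of excursions is exploited for related persistence problems in \cite{BB}.

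\medskip
We do not treat the critical case $\gamma=\alpha$, pure specular reflection, or walls that violate Assumption \ref{wall}-(ii), such as the equilibrium wall. We prove convergence of finite dimensional distributions only, and we have no closed formula for $\gamma$.

\subsection*{Informal PDE description of the result}

If $\mu_z$ has a density, the law $f^\e$ of $(X^\e_t,V^\e_t)$ formally solves
\[
\left\{\begin{aligned}
&\e^\alpha\partial_tf^\e+\e v\cdot\nabla_xf^\e=\tfrac12\Delta_vf^\e-\operatorname{div}_v(Ff^\e),\\
&f^\e(t,z,v)=(1-a)f^\e(t,z,v-2(v\cdot n_z)n_z)+\frac{a\mu_z(v)}{v\cdot n_z}\int_{v'\cdot n_z<0}|v'\cdot n_z|f^\e(t,z,v')\dr v',
\end{aligned}\right.
\]
the second line holding for $z\in\partial D$ and $v\cdot n_z>0$. By Theorem \ref{main}, the space marginal of $f^\e_t$ converges weakly to the law $\varrho_t$ of $\mathcal X_t$, which solves $\partial_t\varrho=L_D^*\varrho$. Solutions of the Dirichlet problem for $L_D$ should leave their boundary values like $\operatorname{dist}(x,\partial D)^\gamma$. The H\"older condition in (i) forbids this term, and so acts as a Neumann condition. In case (ii), $\varrho_t(\partial D)\to1$ as $t\to\infty$.

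\subsection*{Plan of the paper and sketch of the proof}

Section \ref{s2} concerns the free process. In Section \ref{s3} we observe the particle each time its speed returns to $1$. We show that a power $p>\gamma$ of the distance to the wall, flattened in the boundary layer, is a strict subsolution for this chain. This is how the details of the wall law disappear. Section \ref{s4} is the core of the paper. It proves a comparison principle for the limiting equation, by blowing up a failure of comparison and reducing it to a Liouville theorem in the half-space. We deduce Theorem \ref{main} in Section \ref{s5}. Theorem \ref{expo} is proved in Section \ref{s6}, which uses only Section \ref{s2} and Lemma \ref{surv}. Theorem \ref{scat} is proved in the appendix.

\section{Preliminaries}\label{s2}

We write $\jv=1+|v|$. The constants $c,C>0$ do not depend on $\e$ or on the initial state. The \emph{free} process solves \eqref{sde} in the whole space. By \emph{steering} we mean the following consequence of Girsanov's theorem. Where the force is bounded, the velocity follows a prescribed Lipschitz path with a probability that is bounded below in terms of the tolerance, the duration and the Lipschitz constant.

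\subsection{Domains and well-posedness}

We fix a bounded Lipschitz function $\rho\in C^1(\R^d)\cap C^2(D)$ such that
\[
D=\{\rho>0\},\quad\partial D=\{\rho=0\},\quad\nabla\rho=n\text{ on }\partial D,\quad\rho\,|\nabla^2\rho|\to0\text{ at }\partial D.
\]
It is Whitney's extension of the jet $(0,n)$, modified away from $\partial D$; see \cite[Chapter VI]{St} and \cite{Lie}. In $D$ it is comparable to the distance to $\partial D$. We write $\rho^p$ for $(\rho_+)^p$.

Besides $D$, we use its dilates $(D-z)/r$ with the function $\rho(z+r\,\cdot)/r$, half-spaces with their signed distance, and $\R^d$. From now on $\Omega$ denotes one of these sets. We write $\Omega_n\to\Omega$ if the associated functions $\rho_n$ converge in $C^1_{loc}(\R^d)\cap C^2_{loc}(\Omega)$ or, when $\Omega=\R^d$, tend to $\infty$ locally uniformly. If $z_n\in\bar D$ and $r_n\to0$, a subsequence of $(D-z_n)/r_n$ converges to a half-space or to $\R^d$.

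\begin{lemma}\label{trans}
\begin{enumerate}
\item For the free and the homogeneous processes, a.s. the position meets $\partial\Omega$ only transversally at positive times. In the homogeneous case it a.s. does not end on $\partial\Omega$.
\item Let $\Omega_n\to\Omega$ and $x_n\to x\in\Omega$. For $\m$-a.e. marked flight $w$, we have $\Lambda_{\Omega_n}(x_n,w_n)\to\Lambda_\Omega(x,w)$ whenever $w_n$ has the same mark and $\|w_n-w\|_\infty+\|w_n-w\|_{L^1}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a $C^1$ curve. If $x+e$ is tangent to $\partial\Omega$, then $x$ is a critical value of the $C^1$ map $(t,z)\mapsto z-e(t)$ from $\R\times\partial\Omega$ to $\R^d$. By Sard's theorem in equal dimensions, these $x$ form a null set. So do the $x$ for which $x+e$ ends on $\partial\Omega$. By Girsanov's theorem, position and velocity have a joint density at each time $t>0$ before absorption. The displacement after $t$ depends on the past only through the velocity. Hence (i) holds after time $t$, and we let $t\to0$.

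By (i), isotropy and the Markov property, a.e. flight has only transversal contacts and, unless it is stopped, ends in $\Omega$. There are at most $N+1$ contacts. Their times, places and normals converge one after the other, which gives (ii).
\end{proof}

We build the particle contact after contact. By Lemma \ref{trans}, each contact is transversal. The number of specular reflections between two re-emissions is geometric. By Assumption \ref{wall} and steering, a re-emitted particle avoids the wall for a fixed time with a probability bounded below. So contacts do not accumulate, and $(X,V)$ is a strong Markov process on $E$. By isotropy, we may represent the motion between two re-emissions by a free trajectory, to whose whole future each specular reflection is applied.

\subsection{The free cycle}

For the free process, let $T_R=\inf\{t:|V_t|\ge R\}$ and $\tau_0=\inf\{t>T_2:|V_t|\le1\}$. The path up to $\tau_0$ is the \emph{free cycle}. When $|V_0|=1$, we put $\bar\tau=\E\tau_0$.

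\begin{lemma}\label{free}
For all $v$, all $R\ge2\vee|v|$ and all $y>0$, we have $\E_v\tau_0\le C\jv^2$ and
\[
\PP_v(T_R<\tau_0)\le C\Big(\frac{\jv}R\Big)^{3\alpha},\quad
\E_v\Big[\Big(\int_0^{\tau_0\wedge T_R}\!|V|\Big)^2\Big]\le C\jv^{3\alpha}R^{6-3\alpha},\quad
\PP_v\Big(\int_0^{\tau_0}\!|V|>y\Big)\le C\Big(\frac{\jv^3}y\Big)^\alpha .
\]
If $\alpha<1$, then also $\E_v\int_0^{\tau_0\wedge T_R}|V|\le C\jv^{3\alpha}R^{3-3\alpha}$.
\end{lemma}

\begin{proof}
The time $T_2$ has bounded exponential moments, so we may assume $r=|v|\ge2$. The speed has scale function $\sca(r)=\int_1^ru^{1-d}(1+u^2)^{\beta/2}\dr u\sim r^{3\alpha}/(3\alpha)$, which gives the bound on $\PP_v(T_R<\tau_0)$. Its Green function on $(1,R)$ satisfies
\begin{equation}\label{green}
G(r,u)\le 2\sca(r\wedge u)/\sca'(u)\le C(r\wedge u)^{3\alpha}u^{1-3\alpha}.
\end{equation}
Since $3\alpha>2$, this bounds $\E_v\tau_0$. For $\theta\in(0,1)$ with $\theta\le\alpha$, it also gives $\E_v\int_0^{\tau_0\wedge T_R}|V|\le Cr^{3\theta}R^{3-3\theta}$. If $\alpha<1$, take $\theta=\alpha$. In general take $\theta>\alpha-1$. Kac's formula then bounds the second moment by $CR^{3-3\theta}r^{3\alpha}\int_1^Ru^{2+3\theta-3\alpha}\dr u\le Cr^{3\alpha}R^{6-3\alpha}$. The tail bound follows by choosing $R^3=y$.
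\end{proof}

The rescaled free cycle is $w^\e(t)=\e^{1/3}V_{\e^{-2/3}t}\one_{\{t<\e^{2/3}\tau_0\}}$. Its integral is the displacement of $X$.

\begin{lemma}\label{flights}
Let $|V_0|=1$ and $\delta>0$. Then $\PP(\|w^\e\|_\infty>\delta)\sim\e^\alpha\bar\tau\,\m(\|w\|_\infty>\delta)$ as $\e\to0$. Conditionally on these events, $w^\e$ and $w$ can be coupled so that $\|w^\e-w\|_\infty+\|w^\e-w\|_{L^1}\to0$ in probability.
\end{lemma}

\begin{proof}
We have $\PP(T_R<\tau_0)=\sca(2)/\sca(R)$, and the commute time formula gives $\bar\tau=2I\sca(2)$. This proves the first claim. For the second, take $\delta''\ll\delta'\ll\delta$ and cut the conditioned path into three parts.

By \eqref{green}, $\E[T_R\mid T_R<\tau_0]\le CR^2$. So the part of $w^\e$ before it reaches the speed $\delta'$ has mean duration $O(\delta'^2)$. The direction is an independent spherical Brownian motion run with the clock $\int|V|^{-2}$. This clock tends to infinity in probability, since each dyadic crossing adds a fixed amount to it with a probability bounded below. The direction at the end of the first part is therefore asymptotically uniform.

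The second part runs until the speed falls to $\delta''$. It converges to the homogeneous process, because $\e^{-1/3}F(\e^{-1/3}v)\to\hat F(v)$ locally uniformly off the origin. The third part is small in both norms, with high probability, by Lemma \ref{free}. The first and third parts are small under $\m$ as well, and $w$ is uniformly continuous. Let $\e$, $\delta''$ and $\delta'$ tend to $0$ in this order.
\end{proof}

\section{Cycles of the reflected process}\label{s3}

An \emph{attempt} is the motion in $D$, with its specular reflections, driven by one free cycle. It is interrupted at the first re-emission, if there is one, and a new attempt then starts from the re-emitted state. A \emph{cycle} is a string of attempts that ends with the first uninterrupted one. We denote by $\tau$ its duration and put $\Delta=\e+\e\int_0^\tau|V|$. We write $\mathcal E$ for the event that it contains a re-emission. A cycle ends in a \emph{skeleton state}, that is, a state $(x,v)\in E$ with $|v|=1$.

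\subsection{Estimates on a cycle}

The first lemma says that long flights starting near the wall are unlikely to survive. It is needed only for the trapping regime and for Theorem \ref{expo}-(iv).

\begin{lemma}\label{surv}
Let $\alpha<1$. There is $p_0\in(\alpha,1)$ such that, for $p\in(\alpha,p_0]$, the length $\ell_*$ travelled during an attempt from $(x,v)\in E$ satisfies
\[
\E[\ell_*^p]\le Cy^\alpha(y+\rho(x))^{p-\alpha},\qquad\text{where }y=\e\jv^3 .
\]
\end{lemma}

\begin{proof}
Let $R_j=2^{j+2}\jv$, $y_j=\e R_j^3$ and $S_j=T_{R_j}$. Let $A_j$ be the event that the attempt is still running at time $S_j$. By Lemma \ref{free}, the length travelled from $S_j$ until $S_{j+1}$ or the end of the attempt has conditional mean at most $Cy_j$. As $p<1$,
\begin{equation}\label{sum}
\E[\ell_*^p]\le Cy^p+C\sum_{j\ge0}y_j^p\,\PP(A_j).
\end{equation}
Fix $j$, and let $\tilde\PP$ be the law conditioned on $S_j<\tau_0$. For $i<j$, the passage from $R_i$ to $R_{i+1}$ is then conditioned on an event whose probability is bounded below. Hence $h_i=\rho(X_{S_i})/y_i$ satisfies
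\[
\tilde\E[h_{i+1}\one_{A_{i+1}}\mid\mathcal F_{S_i}]\le(h_i/8+C_1)\one_{A_i}.
\]
Suppose that $h_i\le4C_1$. Since $D$ is bounded and $C^1$, its complement contains a ball of radius $cy_i$ within distance $Cy_i$ of $X_{S_i}$. We can steer the free trajectory into this ball while keeping its speed in $(R_i/2,2R_i)$, and then up to the speed $R_{i+1}$. The first contact is a re-emission with probability $a$. So the attempt is interrupted before $S_{i+1}$ with conditional probability at least some $c_1>0$.

Put $b=c_1/(2C_1)$. Treating the cases $h_i\le4C_1$ and $h_i>4C_1$ separately, we find $\theta<1$ such that
\[
\tilde\E[(1+bh_{i+1})\one_{A_{i+1}}\mid\mathcal F_{S_i}]\le\theta(1+bh_i)\one_{A_i}.
\]
Let $j_0$ be the first index with $y_{j_0}\ge\rho(x)$. If $j\ge j_0$, then $\tilde\E[h_{j_0}\one_{A_{j_0}}]\le C$. Therefore $\PP(A_j)\le C(y/y_j)^\alpha\theta^{(j-j_0)_+}$ for all $j$. Choose $p_0$ with $8^{p_0-\alpha}\theta<1$ and insert this bound in \eqref{sum}.
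\end{proof}

Until the end of Section \ref{s5} we grant the hypotheses of Theorem \ref{main}. Decreasing $q$, and using Theorem \ref{expo}-(i), we may assume that
\[
\gamma<q<\alpha\wedge1\quad\text{if }\gamma<\alpha,\qquad\qquad\alpha<q<p_0<1\quad\text{if }\gamma>\alpha .
\]

\begin{proposition}\label{cycle}
Consider a cycle from a skeleton state $(x,v)$, and put $r=\e+\rho(x)$. The following hold for small $\e$.
\begin{enumerate}
\item For each $K$ there is $c_K>0$ such that $\PP(\tau\ge1,\ \rho(X_\tau)\ge K\e)\ge c_K$, once $\e$ is small in terms of $K$.
\item $\PP(\mathcal E)\le C(\e/r)^\alpha$.
\item Condition on the past at the first re-emission. The number of re-emissions in the cycle then has bounded mean. The remaining length $\Delta'$ and duration $\tau'$ satisfy $\E[\Delta'^q]\le C\e^q$ and $\E[1\wedge\e^\alpha\tau']\le C\e^{q\wedge\alpha}$. This holds for any initial state.
\item $\E[\Delta^q;\Delta>r]\le C\e^\alpha r^{q-\alpha}$. If $\gamma>\alpha$, the same bound holds for $\E[\Delta^q]$.
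\end{enumerate}
\end{proposition}

\begin{proof}
By Assumption \ref{wall}, a re-emitted velocity satisfies $v\cdot n_z\ge c_0$ and $|v|\le C$ with probability at least $c_0/2$. The wall is almost flat at scale $\e$. So, by steering, with a probability bounded below the new attempt has no contact, lasts at least one unit of time and ends in $\{\rho\ge K\e\}$.

From a skeleton state, we can steer the free cycle so that it lasts at least one unit of time and its endpoint lies in $\{\rho\ge K\e\}$. Either it has no contact, or its first contact is a re-emission with probability $a$ and the previous paragraph applies. This proves (i). It also shows that the number of re-emissions has a geometric tail. Item (ii) follows from the tail bound in Lemma \ref{free}.

An attempt from $(z,v)$ with $z\in\partial D$ has a length whose $q$-th moment is at most $C\e^q\jv^{3q}$. This follows from Lemma \ref{free} if $q<\alpha$, and from Lemma \ref{surv} otherwise. Since $2/\alpha<3$, we also have
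\[
\E_v[1\wedge\e^\alpha\tau_0]\le1\wedge C\e^\alpha\jv^2\le C\e^{q\wedge\alpha}\jv^{3q}.
\]
Integrating against $\mu_z$ and summing over the attempts gives (iii), as $q<1$. For (iv), bound the first attempt by Lemma \ref{free} or Lemma \ref{surv}, and the others by (ii) and (iii).
\end{proof}

\subsection{Consistency and barriers}

If $\alpha<1$, let $\chi=0$. If $\alpha\ge1$, let
\[
\chi(v)=c_\star(3+|v|^2)v,\qquad c_\star=\frac2{9\alpha+d-10}.
\]
Then $\frac12\Delta\chi+F\cdot\nabla\chi=-v$, so that $\tilde X=X+\e\chi(V)$ is a local martingale for the free process. For a skeleton state, we put $\tilde x=x+\e\chi(v)$ and, for $\phi:\R^d\to\R$,
\[
L^\e\phi(x,v)=\frac1{\e^\alpha\bar\tau}\,\E_{x,v}\big[\phi(\tilde X_\tau)-\phi(\tilde x)\big].
\]
We also write $L^0=L$. The motion in $(D-z)/r$ with parameter $\e$ is a dilate of the motion in $D$ with parameter $r\e$. So $L^\e$ is defined in the dilates of $D$, and Proposition \ref{cycle} holds there with the same constants.

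\begin{lemma}\label{cons}
Let $\Omega_n$ be dilates of $D$, with factors $r_n\le1$, converging to $\Omega\neq\R^d$. Let $x_n\to x\in\Omega$ and $\e_n\to0$. Suppose that $\phi_n\to\phi$ locally uniformly, and in $C^2$ near $x$, with $\phi$ continuous. Suppose also that $\phi_n(y)\le C(1+|y|)^s$ for some $s<q$. Then, for any unit velocities $v_n$,
\[
\limsup_nL^{\e_n}_{\Omega_n}\phi_n(x_n,v_n)\le L_\Omega\phi(x).
\]
If $\gamma<\alpha$, the values $\e_n=0$ are allowed.
\end{lemma}

\begin{proof}
If $\e_n=0$, flights of length less than $\delta$ contribute $O(\delta^{2-\alpha})$. The others are handled by Lemma \ref{trans}-(ii) and Fatou's lemma. Now let $\e=\e_n>0$. Let $w^\e$ be the free cycle driving the first attempt, $\ell$ its length, and $A=\{\|w^\e\|_\infty>\delta\}$.

Given $A$, the difference $\tilde X_\tau-\Lambda_{\Omega_n}(x_n,w^\e)$ tends to $0$ in probability, by Proposition \ref{cycle}-(iii). Given $A$, the positive part of $\phi_n(\tilde X_\tau)$ is uniformly integrable, by Proposition \ref{cycle}-(iv). By Lemmas \ref{trans} and \ref{flights}, the limsup of the contribution of $A$ is thus at most
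\[
\int_{\|w\|_\infty>\delta}[\phi(\Lambda_\Omega(x,w))-\phi(x)]\,\m(\dr w).
\]
This tends to $L_\Omega\phi(x)$ as $\delta\to0$.

Let $\tilde\xi$ be the increment of $\tilde X$ along the free cycle. For a small fixed $r_0$, there is no contact when $\ell\le r_0$. By Taylor's formula,
\[
\phi_n(\tilde X_\tau)-\phi_n(\tilde x_n)\le\nabla\phi_n(\tilde x_n)\cdot\tilde\xi+C(\ell^2+\e^2)+C\Delta^s\one_{\{\ell>r_0\}}.
\]
Lemma \ref{free} gives $\E[\ell^2;A^c]\le C\e^\alpha\delta^{6-3\alpha}$. With H\"older's inequality and Proposition \ref{cycle}-(iv), this shows that the last two terms contribute $O(\e^{2-\alpha})+o_\delta(1)$ on $A^c$.

It remains to bound $\e^{-\alpha}\E[\tilde\xi;A^c]$. If $\alpha<1$, it is $O(\delta^{3-3\alpha})$ by Lemma \ref{free}. If $\alpha\ge1$, stop the martingale at $\tau_0\wedge T_R$, with $R=\delta\e^{-1/3}$. This gives $\E[\tilde\xi;A^c]=-\E[\tilde X_{T_R}-\tilde X_0;A]$ for the free process. Given $A$, the last increment is bounded in $L^2$ by Lemma \ref{free}. By Lemma \ref{flights} it converges in law to an odd functional of $w$. Hence $\e^{-\alpha}\E[\tilde\xi;A^c]\to0$.
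\end{proof}

\begin{lemma}\label{barrier}
Let $\e$ be small, $(x,v)$ a skeleton state, and $r=\e+\rho(x)$.
\begin{enumerate}
\item Suppose $\gamma<\alpha$, and let $\gamma<p<s<q$. There is $K_0$ such that $\Psi_\e=(\rho\vee K_0\e)^p$ satisfies
\[
L^\e\Psi_\e\ge cr^{p-\alpha}-C,\qquad\text{and}\qquad L^\e|\cdot-z|^s\le Cr^{s-\alpha}\quad\text{for all }z\in\partial D.
\]
This includes the case $\e=0$, $x\in D$.
\item Suppose $\gamma>\alpha$, and let $\alpha<p<q\wedge\gamma$. There is $\delta_0>0$ such that $L^\e\rho^p\le C\e^{p-\alpha}$ when $\rho(x)\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any sequence with $r_n=\rho(x_n)\to0$ and $\e_n/r_n\to0$. Along a subsequence, $(D-x_n)/r_n$ converges to a half-space in which the origin has height $1$. In case (i), Lemma \ref{cons} applied to $-\rho_n^p$ gives
\[
\liminf r_n^{\alpha-p}L^{\e_n}\rho^p\ge\psi(p)>0.
\]
Let $z_n'=(z_n-x_n)/r_n$ with $z_n\in\partial D$. The functions $|\cdot-z_n'|^s-|z_n'|^s$ satisfy the hypotheses of Lemma \ref{cons} along a subsequence. So $r_n^{\alpha-s}L^{\e_n}|\cdot-z_n|^s$ is bounded above. Arguing by contradiction, we find $K_0$ and $\delta_0$ such that
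\[
L^\e\rho^p\ge cr^{p-\alpha}\quad\text{and}\quad L^\e|\cdot-z|^s\le Cr^{s-\alpha}\qquad\text{when }K_0\e\le\rho(\tilde x)\le\delta_0 .
\]
In this range $\Psi_\e\ge\rho^p$ with equality at $\tilde x$, so $L^\e\Psi_\e\ge L^\e\rho^p$. Where $\rho(\tilde x)\ge\delta_0$, the bounds follow from Lemma \ref{cons} with $\Omega_n=D$ and compactness. Where $\rho(\tilde x)\le K_0\e$, the function $\Psi_\e$ is minimal at $\tilde x$. Then Proposition \ref{cycle}-(i) gives $L^\e\Psi_\e\ge c\e^{p-\alpha}$, and Proposition \ref{cycle}-(iv) gives $L^\e|\cdot-z|^s\le C\e^{s-\alpha}$.

In case (ii) we have $\psi(p)<0$. The same blow-up, applied to $\rho_n^p$, gives $L^\e\rho^p\le0$ for $K_0\e\le\rho(x)\le\delta_0$. For $\rho(x)\le K_0\e$, use Proposition \ref{cycle}-(iv).
\end{proof}

\section{The limiting equation}\label{s4}

\subsection{Viscosity solutions}

Let $U:\bar\Omega\to[-\infty,\infty)$ be upper semicontinuous, with $U\le C(1+|x|)^s$ for some $s<\alpha$. Suppose that $U(x)$ is finite, $x\in\Omega$, and that a $C^2$ function touches $U$ from above near $x$. Then the positive part of the integrand in \eqref{L} is integrable, so $LU(x)\in[-\infty,\infty)$ is defined.

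\begin{definition}\label{def}
Let $\lambda\ge0$ and let $f$ be continuous on $\bar\Omega$. Such a function $U$ is an \emph{interior subsolution} of $\lambda U-LU=f$ if $\lambda U(x)-LU(x)\le f(x)$ at every such point $x$. When $\gamma<\alpha$, it is a \emph{subsolution} if moreover:
\begin{quote}
\textup{(BC)} there are no $z\in\partial\Omega$ with $U(z)$ finite, $\eta,C>0$ and $\gamma<p<s<q$ such that $U(x)\le U(z)-\eta\rho(x)^p+C|x-z|^s$ for all $x\in\bar\Omega$ near $z$.
\end{quote}
A function $W$ is an (interior) supersolution if $-W$ is an (interior) subsolution for $-f$. An (interior) solution is a function that has both properties.
\end{definition}

\begin{lemma}\label{diff}
\begin{enumerate}
\item If $U$ is an interior subsolution for $f$ and $W$ an interior supersolution for $g$, then $U-W$ is an interior subsolution for $f-g$.
\item Let $\Omega$ be a half-space or $\R^d$. An interior subsolution of $LU=0$ that attains its supremum in $\Omega$ is constant in $\Omega$.
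\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi$ touch $U-W$ strictly from above at $x_0$, in a closed ball $B\subset\Omega$. Maximize $U(x)-W(y)-\phi(x)-k|x-y|^2$ over $B\times B$. As $k\to\infty$, the maximizers $(x_k,y_k)$ tend to $(x_0,x_0)$, with $U(x_k)\to U(x_0)$ and $W(y_k)\to W(x_0)$. By definition,
\[
\lambda(U(x_k)-W(y_k))-f(x_k)+g(y_k)\le LU(x_k)-LW(y_k).
\]
For small $r$, flights with $\ell\le r$ translate $x_k$ and $y_k$ by the same vector. By maximality they contribute at most $Cr^{2-\alpha}$ to the right-hand side. For the other flights use Lemma \ref{trans}-(ii), semicontinuity and Fatou's lemma. Let $k\to\infty$ and then $r\to0$.

(ii) At a maximum point $x$, the inequality $LU(x)\ge0$ forces $U(\Lambda(x,w))=U(x)$ for a.e. $w$. Consider the support of $\xi$ under $\m(\,\cdot\,,\ell<\operatorname{dist}(x,\partial\Omega))$. It is not reduced to $0$, and it is stable under rotations and contractions, so it contains a ball. By upper semicontinuity, the set of maximum points is both open and closed in $\Omega$.
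\end{proof}

In the rest of this section $\gamma<\alpha$. We say that $(U,W)$ is a \emph{pair of size $A$} if $U$ and $-W$ are both subsolutions of $-LU=A$. A pair of size $0$ is called \emph{harmonic}.

\begin{lemma}\label{stab}
Let $\Omega_n\to\Omega$, where the $\Omega_n$ are half-spaces or dilates $(D-z_n)/r_n$ with $r_n\to0$. Let $U_n$ be subsolutions of $-LU=A_n$ in $\Omega_n$, with $A_n\to0$ and $U_n\le C(1+|x|)^{s_0}$ for some $s_0<q$. Then $U(x)=\limsup_{n\to\infty,\,y\to x}U_n(y)$ is a subsolution of $LU=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\phi$ touch $U$ strictly from above at $x\in\Omega$. Along a subsequence, $U_n-\phi$ has local maxima at points $x_n\to x$, with $U_n(x_n)\to U(x)$. We pass to the limit in $LU_n(x_n)\ge-A_n$ as in the previous proof, and get $LU(x)\ge0$.

Suppose that (BC) fails at $z$. Increasing $C$, we may assume that the inequality is strict for $x\ne z$. Take $z_n'\in\partial\Omega_n$ tending to $z$, and put $\phi_n=-\eta\rho_n^p+C|\cdot-z_n'|^s$. Along a subsequence, $U_n-\phi_n$ attains its maximum over a fixed ball around $z$ at points $x_n\to z$, with $U_n(x_n)\to U(z)$. Since $U_n$ satisfies (BC), we have $x_n\in\Omega_n$. Flights that are long enough to leave the ball contribute a bounded amount, so
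\[
-A_n\le LU_n(x_n)\le L\phi_n(x_n)+C'\le-c\eta\rho_n(x_n)^{p-\alpha}+C'\rho_n(x_n)^{s-\alpha}+C'.
\]
The last bound is Lemma \ref{barrier} with $\e=0$, rescaled; in half-spaces it follows from scaling. The right-hand side tends to $-\infty$, a contradiction.
\end{proof}

\subsection{A Liouville theorem}

We show that a harmonic pair cannot saturate a H\"older bound of order slightly above $\gamma$. We first use the symmetries of the half-space.

\begin{lemma}\label{sym}
Let $(U,W)$ be a harmonic pair in $\Omega=\HH$ or $\R^d$.
\begin{enumerate}
\item Suppose that $U(x)-W(y)\le\Phi(x-y)$ for all $x,y$, with $\Phi\ge0$ homogeneous of degree $\sigma\in(0,1)$. If $\Omega+h=\Omega$ and $\Phi(h)>0$, then $U(x)-W(x-h)<\Phi(h)$ for all $x\in\Omega$.
\item Suppose that $U(x)-W(y)\le|x_1-y_1|^\gamma$ for all $x,y\in\bar\Omega$. Then the inequality is strict whenever $x_1\ne y_1$.
\end{enumerate}
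\end{lemma}

\begin{proof}
(i) If equality holds at one point, Lemma \ref{diff} shows that $U-W(\cdot-h)\equiv\Phi(h)$ in $\Omega$. Then
\[
2\Phi(h)=[U(x+h)-W(x-h)]+[U(x)-W(x)]\le2^\sigma\Phi(h),
\]
which is false.

(ii) In $\R^d$ this follows from (i). In $\HH$, suppose that equality holds at $(\bar x+se_1,\bar y+te_1)$, with $\bar x,\bar y\in\partial\HH$. Replacing $(U,W)$ by $(-W,-U)$ if necessary, we may assume $s>t\ge0$. The function
\[
Q(x)=U(\bar x+sx)-W(\bar y+tx)-(s-t)^\gamma x_1^\gamma
\]
is an interior subsolution, by scaling, Lemma \ref{diff} and $\psi(\gamma)=0$. It is non-positive and vanishes at $e_1$, so $Q\equiv0$ in $\HH$.

If $t>0$, let $t'=t^2/s$. Adding $Q(e_1)=0$ and $Q(\frac tse_1)=0$, we obtain
\[
(s-t)^\gamma+(t-t')^\gamma=[U(\bar x+se_1)-W(\bar y+t'e_1)]+[U(\bar x+te_1)-W(\bar y+te_1)]\le(s-t')^\gamma .
\]
This is false since $\gamma<1$. If $t=0$, then $U(x)=W(\bar y)+x_1^\gamma$ in $\HH$. Since $W\ge U$ and $U$ is upper semicontinuous, $W(y)\ge W(\bar y)+y_1^\gamma$ on $\bar\HH$. This contradicts (BC) for $-W$.
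\end{proof}

The exponent can be raised above $\gamma$ by compactness, and a perturbation can be allowed at the same time.

\begin{lemma}\label{height}
There are $\sigma\in(\gamma,q)$ and $K>0$ with the following property. Let $(U,W)$ be a pair of size $1$ in $\HH$, and let $\phi$ satisfy $|\phi(x,y)-\phi(x',y')|\le2|x-x'|^\sigma+2|y-y'|^\sigma$. Suppose that
\[
U(x)-W(y)-K|x_1-y_1|^\sigma-\phi(x,y)
\]
attains a finite maximum over $\bar\HH\times\bar\HH$ at a point where $|x_1-y_1|\le2$. Then $x_1=y_1$ at this point.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(U_n,W_n,\phi_n)$ with $\sigma_n\downarrow\gamma$ and $K_n\to\infty$. Their maximum points $(x^n,y^n)$ satisfy $r_n=|x^n_1-y^n_1|\in(0,2]$. Move $x^n$ and $y^n$ in the normal direction to the common height $x_1^n\wedge y^n_1$, and call the resulting points $\hat x^n$ and $\hat y^n$. The functions
\[
\tilde U_n(x)=1+\frac{U_n(\hat x^n+r_nx)-U_n(x^n)}{K_nr_n^{\sigma_n}},\qquad
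\tilde W_n(y)=\frac{W_n(\hat y^n+r_ny)-W_n(y^n)}{K_nr_n^{\sigma_n}}
\]
are defined on the same half-space. They form a pair of size $r_n^{\alpha-\sigma_n}/K_n\to0$. By maximality,
\[
\tilde U_n(x)-\tilde W_n(y)\le|x_1-y_1|^{\sigma_n}+\frac2{K_n}\big[(1+|x|)^{\sigma_n}+(1+|y|)^{\sigma_n}\big].
\]
Along a subsequence, $\tilde U_n(x^0)=1$ and $\tilde W_n(y^0)=0$, where $(x^0,y^0)$ is $(e_1,0)$ or $(0,e_1)$. Fixing $y=y^0$, or $x=x^0$, gives the growth bounds needed in Lemma \ref{stab}. The upper limit $U$ of $\tilde U_n$ and the lower limit $W$ of $\tilde W_n$ thus form a harmonic pair in a translate of $\HH$ or in $\R^d$. It satisfies $U(x)-W(y)\le|x_1-y_1|^\gamma$, with equality at $(x^0,y^0)$. This contradicts Lemma \ref{sym}-(ii).
\end{proof}

We fix these values of $\sigma$ and $K$.

\begin{proposition}\label{liou}
Let $\Phi(h)=K|h_1|^\sigma+|h|^\sigma$. Let $(U,W)$ be a harmonic pair in $\HH$ with $U(x)-W(y)\le\Phi(x-y)$ for all $x,y\in\bar\HH$. Then the inequality is strict whenever $x\ne y$.
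\end{proposition}

\begin{proof}
Suppose that equality holds at $(x^0,y^0)$, with $h=x^0-y^0\ne0$. By scaling we may assume $|h|=1$. Take $p\in(\gamma,\sigma)$ and put $b(x)=x_1^p-|x|^q$. Then $b\to-\infty$ at infinity, and
\[
Lb(x)\ge\psi(p)x_1^{p-\alpha}-Cx_1^{q-\alpha}.
\]
So $Lb$ is bounded below, and it is positive on a strip $\{x_1<\delta\}$. Adding $\eta b$ to $U$ preserves (BC). Hence $(U+\eta b,W)$ is a pair of size $1$ for small $\eta>0$.

The function
\[
U(x)+\eta b(x)-W(y)-\Phi(x-y)-|x-y-h|^\sigma
\]
is at most $\eta b(x)-|x-y-h|^\sigma$, and it equals $\eta b(x^0)$ at $(x^0,y^0)$. So it has a maximum point $(x^\eta,y^\eta)$, which stays bounded as $\eta\to0$. Moreover $h^\eta=x^\eta-y^\eta\to h$ and $U(x^\eta)-W(y^\eta)\to\Phi(h)$.

By Lemma \ref{height}, $h_1^\eta=0$. If $x^\eta\in\partial\HH$, fixing $y=y^\eta$ gives $U(x)\le U(x^\eta)-\eta x_1^p+C|x-x^\eta|^\sigma$ near $x^\eta$, against (BC). So $x^\eta\in\HH$. By Lemma \ref{diff}, $Q=U-W(\cdot-h^\eta)$ is an interior subsolution. Since $Q+\eta b$ is maximal at $x^\eta$,
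\[
0\le LQ(x^\eta)\le-\eta Lb(x^\eta).
\]
Therefore $x_1^\eta\ge\delta$. Letting $\eta\to0$, we find that $h_1=0$, and that $U(x)-W(x-h)=\Phi(h)$ at some $x\in\HH$. This contradicts Lemma \ref{sym}-(i).
\end{proof}

\subsection{The comparison principle}

\begin{theorem}\label{comp}
Let $\lambda>0$ and $f\in C(\bar D)$. If $U$ is a bounded subsolution and $W$ a bounded supersolution of $\lambda u-Lu=f$ in $D$, then $U\le W$ on $\bar D$. Every bounded solution belongs to $C^\sigma(\bar D)$.
\end{theorem}

\begin{proof}
\textit{Step 1:} We show that every bounded pair $(U,W)$ in $D$, of any size $A$, satisfies
\begin{equation}\label{hold}
U(x)-W(y)\le\max_{\bar D}(U-W)+C|x-y|^\sigma\quad\text{for all }x,y\in\bar D .
\end{equation}
Let $\Phi_D(x,y)=K|\rho(x)-\rho(y)|^\sigma+|x-y|^\sigma$. If \eqref{hold} fails for every $C$, then $U(x)-W(y)-n\Phi_D(x,y)$ attains its maximum at points $x_n\ne y_n$. By boundedness, $r_n=|x_n-y_n|\to0$. On $(D-y_n)/r_n$, the functions
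\[
U_n(x)=\frac{U(y_n+r_nx)-U(x_n)}{nr_n^\sigma}+\frac{\Phi_D(x_n,y_n)}{r_n^\sigma},\qquad W_n(y)=\frac{W(y_n+r_ny)-W(y_n)}{nr_n^\sigma}
\]
form a pair of size $Ar_n^{\alpha-\sigma}/n\to0$. They satisfy
\[
U_n(x)-W_n(y)\le r_n^{-\sigma}\Phi_D(y_n+r_nx,y_n+r_ny)\le C|x-y|^\sigma,
\]
with equality in the first inequality at $((x_n-y_n)/r_n,0)$.

Along a subsequence, $\nabla\rho(y_n)\to g$, and the domains converge to $\R^d$ or to a half-space with unit normal $g$. Lemma \ref{stab} provides a harmonic pair $(U_\infty,W_\infty)$ with
\[
U_\infty(x)-W_\infty(y)\le K|g\cdot(x-y)|^\sigma+|x-y|^\sigma,
\]
and equality holds at two points at distance $1$. This contradicts Lemma \ref{sym}-(i) in $\R^d$, and Proposition \ref{liou} in the half-space. So \eqref{hold} holds. Taking $W=U$ gives the regularity statement.

\step2 Take $p\in(\gamma,\sigma)$ and $\eta>0$. By Lemma \ref{barrier}, $L\rho^p\ge-C$. So $U_\eta=U+\eta\rho^p$ is a subsolution for $f+C_0\eta$, with $C_0$ independent of $\eta$. Let $z$ be a maximum point of $U_\eta-W$. If $z\in\partial D$, then \eqref{hold} for $(U_\eta,W)$, with $y=z$, gives
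\[
U(x)\le U(z)-\eta\rho(x)^p+C|x-z|^\sigma,
\]
against (BC). So $z\in D$, and Lemma \ref{diff}-(i) gives $\lambda(U_\eta-W)(z)\le C_0\eta$. Let $\eta\to0$.
\end{proof}

\section{The scaling limit}\label{s5}

\subsection{Convergence of the resolvents}

For $\lambda>0$ and $f\in C(\bar D)$, set $G_\lambda^\e f(x,v)=\E_{x,v}\int_0^\infty e^{-\lambda t}f(X^\e_t)\dr t$.

\begin{proposition}\label{res}
There is a function $u=G_\lambda f\in C(\bar D)$ such that
\begin{equation}\label{unif}
\lim_{\delta\to0}\,\limsup_{\e\to0}\,\sup\big\{|G^\e_\lambda f(x,v)-u(x)|:(x,v)\in E,\ \e\jv^3\le\delta\big\}=0 .
\end{equation}
It is characterized as in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Write $u_\e=G_\lambda^\e f$. Let $U(x)$ and $W(x)$ be the upper and lower limits of $u_\e(y,v)$ as $\e\to0$ and $y\to x$ along skeleton states. By the Markov property, at a skeleton state,
\begin{equation}\label{one}
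\E\big[e^{-\lambda\e^\alpha\tau}\big(u_\e(X_\tau,V_\tau)-u_\e(x,v)\big)\big]=\E\int_0^{\e^\alpha\tau}e^{-\lambda t}\big(\lambda u_\e(x,v)-f(X^\e_t)\big)\dr t .
\end{equation}
We have $\tau=\tau_0$ off $\mathcal E$, and $\tau\le\tau_0+\tau'$ on $\mathcal E$. With $r=\e+\rho(x)$, Proposition \ref{cycle} gives
\begin{equation}\label{time}
\E[(1\wedge\e^\alpha\tau')\one_{\mathcal E}]\le C\e^\alpha\,\e^{q\wedge\alpha}r^{-\alpha}.
\end{equation}

\step1 We show that $U$ is an interior subsolution. Let $\phi$ be bounded and continuous on $\R^d$, and $C^2$ near $x\in D$. Suppose that $\phi(x)=U(x)$ and that $\phi>U$ elsewhere on $\bar D$. Along a subsequence, there are skeleton states $(x_\e,v_\e)$ at which $u_\e(y,v)-\phi(\tilde y)$ is within $\e^2$ of its supremum over skeleton states, with $x_\e\to x$ and $u_\e(x_\e,v_\e)\to U(x)$.

From these states, $\PP(\mathcal E)\to0$ and $\Delta\to0$ in probability, while $\tau_0$ has a fixed integrable law. With \eqref{time}, this shows that the right-hand side of \eqref{one} is $\e^\alpha\bar\tau(\lambda U(x)-f(x)+o(1))$. For the same reasons, the left-hand side is at most
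\[
\E\big[e^{-\lambda\e^\alpha\tau}(\phi(\tilde X_\tau)-\phi(\tilde x_\e))\big]+\e^2=\e^\alpha\bar\tau L^\e\phi(x_\e,v_\e)+o(\e^\alpha).
\]
Lemma \ref{cons} gives $\lambda U(x)-f(x)\le L\phi(x)$. If $U$ is touched from above at $x$ by a $C^2$ function, we can let such functions $\phi$ decrease to $U$ on $\bar D$. We obtain $\lambda U(x)-f(x)\le LU(x)$.

\step2 Suppose $\gamma<\alpha$. We show that $U$ satisfies (BC). If it fails at $z$, we increase $C$ so that the inequality is strict on $\bar D\setminus\{z\}$. Put $\phi_\e=-\eta\Psi_\e+C|\cdot-z|^s$. Along a subsequence, there are skeleton states with $x_\e\to z$ at which $u_\e(y,v)-\phi_\e(\tilde y)$ is within $\e^2$ of its supremum. By \eqref{one} and \eqref{time},
\[
\big|\E u_\e(X_\tau,V_\tau)-u_\e(x_\e,v_\e)\big|\le C\,\E[1\wedge\e^\alpha\tau]\le C\e^\alpha(1+r^{q-\alpha}).
\]
With Lemma \ref{barrier}-(i), we get
\[
-C(1+r^{q-\alpha})\le L^\e\phi_\e(x_\e,v_\e)\le-c\eta r^{p-\alpha}+Cr^{s-\alpha}+C .
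\]
This is impossible, because $r\to0$ and $p<s<q<\alpha$.

Replacing $f$ by $-f$ shows that $W$ is a supersolution. By Theorem \ref{comp}, $U=W=:u$, and $u\in C^\sigma(\bar D)$. Conversely, an interior solution in $C^s(\bar D)$, $s>\gamma$, satisfies (BC) with $q\wedge s$ in place of $q$, and so does its opposite. Section \ref{s4} applies to any value of $q$ in $(\gamma,\alpha\wedge1)$, so this solution equals $u$.

\step3 Suppose $\gamma>\alpha$, and start from skeleton states with $x_\e\to z\in\partial D$. Fix $T>0$ and $\delta<\delta_0$. By Lemma \ref{barrier}-(ii), the probability that one of the first $T\e^{-\alpha}$ cycles ends in $\{\rho>\delta\}$ is at most
\[
\delta^{-p}\big(\rho(x_\e)^p+CT\e^{p-\alpha}\big)\longrightarrow0.
\]
Sum $\Delta^q$ over these cycles, up to the first one that ends in $\{\rho>\delta\}$. By Proposition \ref{cycle}-(iv), the mean of this sum is at most $CT(\delta+\e)^{q-\alpha}$. Since $\delta$ is arbitrary and $\alpha<q<1$, the total length of the first $T\e^{-\alpha}$ cycles tends to $0$ in probability.

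By Proposition \ref{cycle}-(i), for large $T$ these cycles cover any given macroscopic time interval with high probability. Hence $U=W=f/\lambda$ on $\partial D$. By Lemma \ref{diff}-(i), $U-W$ cannot have a positive maximum in $D$. So $U=W=:u$, and the same argument gives uniqueness.

\step4 Since $U=W$, the convergence is uniform on skeleton states. Start now from a state with $\e\jv^3\le\delta$. By Lemma \ref{free}, the first attempt is longer than $y$ with probability at most $C(\delta/y)^\alpha$. Its mean macroscopic duration is at most $C\e^{\alpha-2/3}\delta^{2/3}$. The rest of the first cycle is negligible by Proposition \ref{cycle}-(iii). This proves \eqref{unif}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1:} We construct the limit. The operators $G_\lambda$ are linear and positive, and $\lambda G_\lambda1=1$. The resolvent identity follows from uniqueness. Let $f\in C^2(\R^d)$.

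If $\gamma<\alpha$, take $\gamma<p<s<q$. Since $|Lf|\le C\rho^{s-\alpha}$, Lemma \ref{barrier} gives $L(f+\eta\rho^p)\ge-C_\eta$ for each $\eta>0$. Then $f+\eta\rho^p-\eta\|\rho^p\|_\infty-C_\eta/\lambda$ is a subsolution for the right-hand side $\lambda f$, so it lies below $\lambda G_\lambda f$. If $\gamma>\alpha$, then $\alpha<1$ and $Lf$ is bounded, and we use $f-C/\lambda$ instead. Doing the same with $-f$, we see that $\lambda G_\lambda f\to f$ uniformly as $\lambda\to\infty$. By the Hille-Yosida theorem, $(G_\lambda)$ is the resolvent of a Feller semigroup $(P_t)$ on $C(\bar D)$. Let $\mathcal X$ be the associated process.

If $\gamma<\alpha$, Lemma \ref{barrier} shows that $C_1-C_2\rho^p$ is a supersolution for $k\wedge\rho^{p-\alpha}$, with constants independent of $k$. So $G_\lambda\rho^{p-\alpha}$ is bounded, and $\mathcal X$ spends zero time on $\partial D$.

If $\gamma>\alpha$, then $\lambda G_\lambda f=f$ on $\partial D$, so boundary points are absorbing. Flights with $N=0$ and $|\xi|>\operatorname{diam}D$ are stopped, so $L\one_D\le-c$. Comparison with $\one_D/(\lambda+c)$ gives $G_\lambda\one_D\le1/(\lambda+c)$. Hence the mean time spent in $D$ is at most $1/c$.

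\step2 We show that $\e|V^\e_t|^3\to0$ in probability, for each fixed $t$. By Proposition \ref{cycle}-(i), the number of cycles started before the macroscopic time $t$ has mean $O(\e^{-\alpha})$. We claim that the mean number of re-emissions before time $t$ is $o(\e^{-q})$. If $\gamma>\alpha$, this follows from Proposition \ref{cycle}-(iii), since $q>\alpha$. If $\gamma<\alpha$, the mean number of re-emissions in a cycle from a skeleton state is at most
\[
C(\e/r)^\alpha\le C\e^{\alpha-p}r^{p-\alpha}\le C\e^{\alpha-p}(L^\e\Psi_\e+C).
\]
Summing over the cycles and using that $\Psi_\e$ is bounded, we get a total of $O(\e^{-p})$, with $p<q$.

Fix $\delta'<\delta$ and put $R'=(\delta'/\e)^{1/3}$. By Assumption \ref{wall}-(ii), each re-emitted speed exceeds $R'$ with conditional probability $O(\e^q)$. So with probability tending to one, none does before time $t$. On this event, $|V|$ is dominated by the stationary radial diffusion reflected upwards at $R'$ and driven by the same radial noise. The law of this diffusion has a density proportional to $r^{d-1}(1+r^2)^{-\beta/2}$ on $[R',\infty)$. Therefore
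\[
\limsup_{\e\to0}\PP(\e|V^\e_t|^3>\delta)\le C(\delta'/\delta)^{(\beta-d)/3},
\]
and we let $\delta'\to0$. With \eqref{unif}, it follows that for each $t$,
\begin{equation}\label{fix}
G^\e_\lambda f(X^\e_t,V^\e_t)-G_\lambda f(X^\e_t)\longrightarrow0\quad\text{in }L^1 .
\end{equation}

\step3 Fix $s\ge0$, and let $Y_\e$ be uniformly bounded and measurable with respect to the past at the macroscopic time $s$. For $g\in C(\bar D)$, put
\[
a_\e(t)=\E\big[Y_\e\big(g(X^\e_{s+t})-P_tg(X^\e_s)\big)\big].
\]
By the Markov property and \eqref{fix}, the Laplace transform of $a_\e$ tends to $0$. Suppose that $g=G_1f$. Replacing $g(X^\e_{s+t})$ by $G_1^\e f(X^\e_{s+t},V^\e_{s+t})$ changes $a_\e(t)$ by $o(1)$ for each $t$, again by \eqref{fix}. The new functions are bounded and Lipschitz in $t$, uniformly in $\e$, and their Laplace transforms also tend to $0$. By the Arzel\`a-Ascoli theorem, $a_\e(t)\to0$ for every $t$. The range of $G_1$ is dense, so this holds for all $g\in C(\bar D)$. The convergence of the finite dimensional distributions follows by induction on the number of times.
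\end{proof}

\section{The boundary exponent}\label{s6}

We prove Theorem \ref{expo}. Put $H_t=1+\int_0^tw_1$. By symmetry and scaling, $\xi_1$ has the density $c|y|^{-1-\alpha}$ under $\m$. By \eqref{psi}, $\psi$ is strictly decreasing in $a$ where it is finite. So $\gamma$ is non-decreasing in $a$, and in items (i) to (iii) we may take $a=1$. For $p\in(0,1)$, let
\[
D_p(t)=(1+t)^p+(1-t)_+^p-2 .
\]
The function $x_+^p$ is harmonic on the half-line for $(-\Delta)^p$, see for instance \cite{RS}. In other words,
\begin{equation}\label{harm}
\int_0^\infty D_p(t)\,t^{-1-2p}\,\dr t=0,\qquad\text{or equivalently}\qquad\int_0^\infty D_p'(t)\,t^{-2p}\,\dr t=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{expo}-(ii)]
By \eqref{harm}, $\psi(\alpha/2)=-\int_{J\ge1}(1+\xi_1)_+^{\alpha/2}\dr\m$. By steering, the flights that cross the wall and end in $\HH$ have positive measure. So $\psi(\alpha/2)<0$.
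\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}-(i) when $\alpha\ge1$]
Let $g(y)=\operatorname{sgn}(y)|y|^p$, with $p<1$. On $\{J\ge1\}$, consider the first zero of $w_1$ after the first contact. At this time $H=-O$, with $O>0$ by transversality. The remaining increment $Y$ of $H$ is conditionally symmetric. Hence
\[
\psi(p)=c\int_0^\infty\frac{g(1+y)+g(1-y)-2}{y^{1+\alpha}}\,\dr y+\frac12\int_{J\ge1}\big[g(O+Y)+g(O-Y)\big]\dr\m .
\]
As $p\uparrow1$, the first term tends to $0$ by dominated convergence. The second integrand is non-negative and tends to $2O$. By Fatou's lemma, $\psi(p)>0$ for $p$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}-(i) when $\alpha<1$ and $d\le6$]
Let $p=\alpha/2+1/3<\alpha$. It suffices to show that $\psi(p)\ge0$. We split the flight into the excursions of $w_1$ away from $0$, during which $H$ is monotone. Let $\Pi_\varrho(y)$ be the exit measure of the positive excursions with area greater than $y$, when the transverse velocity has norm $\varrho$ at the start of the excursion.

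\step1 We show that $y^{2p}\Pi_\varrho(y)$ is non-decreasing in $y$. By Girsanov's theorem, before it hits the origin the homogeneous process has the density
\[
\Big(\frac{|V_T|}{|V_0|}\Big)^{-\beta/2}\exp\Big(-\kappa\int_0^T|V_t|^{-2}\dr t\Big),\qquad\kappa=\frac{\beta(\beta+4-2d)}8,
\]
with respect to Brownian motion. Therefore $\Pi_\varrho(y)=\varrho^{\beta/2}\int\varphi_e(0,\varrho)\,\mathbf n(\dr e)$. Here $\mathbf n$ is It\^o's measure of positive Brownian excursions, restricted to those whose area reaches $y$, at some time $T=T(e)$. With $B'$ a Brownian motion in $\R^{d-1}$,
\[
\varphi_e(t,\varrho)=\E\Big[(e_T^2+|B'_T|^2)^{-\beta/4}\exp\Big(-\int_t^T\frac{\kappa\,\dr s}{e_s^2+|B'_s|^2}\Big)\,\Big|\,|B'_t|=\varrho\Big].
\]
Let $\nu=\beta/2+3-d$. It is positive since $\beta>d\ge2d-6$, and $\nu(\nu+d-3)\ge2\kappa_+$. We claim that $\varrho^{-\nu}\varphi_e(0,\varrho)$ is non-increasing.

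We may replace $e^2$ by $e^2+\eta$ and let $\eta\downarrow0$ at the end, by monotone or dominated convergence. Then $\mathcal V=\kappa/(e_t^2+\eta+\varrho^2)$ is bounded and smooth in the space variable. The function $\varphi=\varphi_e$ solves $\partial_t\varphi+\frac12\Delta\varphi-\mathcal V\varphi=0$ in $\R^{d-1}$. For $Q=\varrho\partial_\varrho\varphi-\nu\varphi$ we compute
\begin{align*}
\Big(\partial_t+\frac12\Delta-\mathcal V\Big)Q&=\Delta\varphi+(\varrho\partial_\varrho\mathcal V)\varphi,\\
\varrho^2\Delta\varphi&=\varrho\partial_\varrho Q+\frac\beta2Q+\nu(\nu+d-3)\varphi .
\end{align*}
Since $\varrho\partial_\varrho\mathcal V\ge-2\kappa_+\varrho^{-2}$, it follows that
\[
\Big(\partial_t+\frac12\Delta-\frac1\varrho\partial_\varrho-\mathcal V-\frac\beta{2\varrho^2}\Big)Q\ge0 .
\]
Moreover $Q\le0$ at $t=T$ and at $\varrho=0$, and $Q$ grows at most linearly. The maximum principle gives $Q\le0$, as claimed.

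Thus $\varrho^{-\nu-\beta/2}\Pi_\varrho(y)$ is non-increasing in $\varrho$. By scaling, $\Pi_\varrho(y)=\varrho^{-1}\Pi_1(y/\varrho^3)$. Since $\nu+\beta/2+1=3\alpha+2=6p$, the step is complete.

\step2 The derivative $D_p'$ is negative on $(0,1)$ and positive on $(1,\infty)$. By \eqref{harm} and Step 1, for all $x,\varrho>0$,
\begin{equation}\label{pos}
\int_0^\infty D_p'(t)\Pi_\varrho(tx)\,\dr t=\int_0^\infty D_p'(t)t^{-2p}\big[t^{2p}\Pi_\varrho(tx)-\Pi_\varrho(x)\big]\dr t\ge0 .
\end{equation}
Positive and negative excursions have the same exit measure. So the left-hand side, times $x^p$, is the rate at which excursions starting at height $x$ change $H_+^p$.

Denote by $g$ the left endpoints of the excursions of $w_1$. They are all positive, because the angular clock diverges at time $0$. Let $A_g$ be the signed area of the excursion starting at $g$. For $\eta\in(0,1)$, put
\[
\Sigma_\eta=\sum_g\one_{\{\inf_{[0,g]}H>\eta,\ \int_0^g|w|<1/\eta\}}\big[(H_g+A_g)_+^p-H_g^p\big].
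\]
The absolute values of the terms add up to at most $C_\eta(\ell\wedge\ell^p)$, which is $\m$-integrable since $p<\alpha<1$. Apply the compensation formula for excursions \cite[Chapter XII]{RY} after $|w|$ reaches $\delta$, and let $\delta\to0$. By \eqref{pos}, $\int\Sigma_\eta\,\dr\m\ge0$. The sum telescopes, so $|\Sigma_\eta|\le\ell\wedge\ell^p$, and $\Sigma_\eta\to H_\zeta^p\one_{\{J=0\}}-1$ as $\eta\to0$. Hence $\psi(p)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}-(iii)]
We construct a supersolution for the homogeneous process in $\HH$. Take $d$ large, so that $c_\star>0$, and put
\[
y=c_\star|v|^3,\qquad u=\frac{v_1}{|v|},\qquad m=3(x_1+yu),\qquad S=(m^2+y^2)^{1/2},\qquad t=\frac mS .
\]
Let $\mathcal G=|v|^2(v_1\partial_{x_1}+\frac12\Delta_v+\hat F\cdot\nabla_v)$ be the generator in the clock $\int|v|^{-2}$. In this clock, for two independent Brownian motions $B$ and $B'$,
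\begin{gather*}
\dr y=3y\,\dr B+\tfrac92(1-\alpha)y\,\dr s,\qquad\dr u=\sqrt{1-u^2}\,\dr B'-\tfrac{d-1}2u\,\dr s,\\
\dr m=9yu\,\dr B+3y\sqrt{1-u^2}\,\dr B'.
\end{gather*}
Let $f=S^pg(t)$, where $g(t)=t-\theta t^2+\theta^2$. Then
\[
\mathcal Gf=\tfrac92y^2\Big[f_{mm}+f_{yy}+\frac{1-\alpha}yf_y+8u^2f_{mm}+6uf_{my}\Big]=y^2S^{p-2}\big[\tfrac92k(t)+O(|u|)\big],
\]
where
\[
k(t)=-(1-p)(2+p-\alpha)t-\theta\big[2-(2-p)(3+p-\alpha)t^2\big]+\theta^2p(1+p-\alpha).
\]
Fix $\theta>0$ so small that $k<0<g$ on $[0,1]$. These inequalities persist on $[-\delta,1]$ for some $\delta>0$. We also have
\[
\mathcal G(u^4y^2S^{p-2})=y^2S^{p-2}\big[-2(d-1)u^4+O(u^2)\big].
\]
None of the constants in these estimates depends on $d$.

Let $h=f+Mu^4y^2S^{p-2}$. If $x_1\ge0$ and $t<-\delta$, then $|m|\le3y|u|$. It follows that $|u|>\delta/3$ and $S\le\sqrt{10}\,y$. So we can fix $M$, independently of $d$, such that $h\ge0$ whenever $x_1\ge0$. Next, there is $u_0\in(0,\delta/3)$, independent of $d$, such that $\mathcal Gh\le0$ where $|u|\le u_0$, because there $t\ge-\delta$. Where $|u|\ge u_0$, the term $-2M(d-1)u^4$ gives $\mathcal Gh\le0$ for large $d$.

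For such $d$, the process $h(H_s,w(s))$ is a non-negative supermartingale up to the first contact. We have $h(x_1,0)=h_0x_1^p$ with $h_0>0$. Moreover $h(x_1,v)\le h_0+C(|x_1-1|+|v|^3)$ for $|v|\le1$. Start the supermartingale at the time $T'$ at which $|w|$ reaches a small level $\eta$. By Fatou's lemma and scaling,
\[
h_0\int_{T'<\infty}\big[H_\zeta^p\one_{\{J=0\}}-1\big]\dr\m\le C\int_{T'<\infty}\Big(\eta^3+\int_0^{T'}|w|\Big)\dr\m\le C\eta^{3-3\alpha}.
\]
Letting $\eta\to0$ gives $\psi(p)\le0$. By convexity, $\psi<0$ on $(0,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}-(iv)]
By (i) we may assume $\alpha<1$. As $a\downarrow0$, $\psi(\alpha)$ increases to $\int(|1+\xi_1|^\alpha-1)\dr\m=\infty$. So $\gamma<\alpha$ for small $a$, by left-continuity of $\psi$.

Apply Lemma \ref{surv} at skeleton states with $\e\ll\rho(x)\to0$, and rescale by $\rho(x)$. Lemmas \ref{trans} and \ref{flights} and Fatou's lemma give $\int|\Lambda_\HH(e_1,w)-e_1|^{p_0}\dr\m<\infty$. So $\psi$ is finite on $(0,p_0]$, and hence continuous at $\alpha$. Therefore $\gamma=\alpha$ implies $\psi(\alpha)=0$. This holds for at most one $a$, by strict monotonicity.
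\end{proof}

\appendix
\section{The scattering equation}

\begin{proof}[Proof of Theorem \ref{scat}]
Section \ref{s4} uses only the symmetry and scaling of $\m$, Lemma \ref{trans}-(ii), Lemma \ref{barrier} with $\e=0$, and the inequality $\gamma<\alpha\wedge1$. Sections \ref{s3} and \ref{s5} use in addition Proposition \ref{cycle} and Lemma \ref{cons}. We check these inputs, with $\jv$ in place of $\jv^3$.

By \eqref{harm}, $\gamma=\alpha/2<\alpha\wedge1$, and we may assume $q<\alpha\wedge1$. For $x\in\Omega$, apply Sard's theorem to the map $z\mapsto(z-x)/|z-x|$ on $\partial\Omega$. It shows that almost every ray from $x$ meets $\partial\Omega$ only transversally. Since flights are stopped at their first contact, Lemma \ref{trans}-(ii) follows.

A cycle now runs from one collision to the next, and a skeleton state is the position at a collision, before the velocity is redrawn. Thus $\tau$ is exponential and $\bar\tau=1$. An attempt with velocity $v$ is a segment of length at most $\e|v|\tau_0$, with $\tau_0$ exponential.

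The free displacement $\xi^\e$ of a cycle is isotropic, and $\PP(|\xi^\e|>r)\sim\e^\alpha\m(|\xi|>r)$ by dominated convergence. This replaces Lemma \ref{flights}. We also have $\PP(|\xi^\e|>r)\le C(\e/r)^\alpha$ and $\E[|\xi^\e|^2;|\xi^\e|\le\delta]\le C\e^\alpha\delta^{2-\alpha}$, which replace Lemma \ref{free}.

Near the wall, both a redrawn and a re-emitted velocity are bounded and point uniformly inwards with a probability bounded below. Prescribing a window for the exponential time then replaces steering, and Proposition \ref{cycle} follows as before. Lemma \ref{cons} holds with $\chi=0$ and $A=\{|\xi^\e|>\delta\}$, because $\E[\xi^\e;A^c]=0$.

Lemma \ref{barrier} and Section \ref{s5} now apply, with two simplifications. In Step 4 of Proposition \ref{res}, the first attempt has mean length at most $\e|v|$. In Step 2 of the proof of Theorem \ref{main}, the radial comparison is not needed. Indeed $V^\e_t$ is the initial velocity, a re-emitted velocity, or the velocity drawn from $\mathrm F$ at the last collision.
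\end{proof}

\end{document}
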